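\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\E{\mathbb E}
\def\L{\mathcal L}
\def\x{\mathsf x}

\begin{document}
\title[Round points for the Sobolev gradient flow of length]{Round points for the homogeneous Sobolev gradient flow of length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schrader, Wheeler and Wheeler proved that the gradient flow of length for a scale-homogeneous Sobolev $H^1$ metric contracts every closed planar $W^{1,1}$ curve to a point, and observed numerically that the curve becomes round. For all values of the parameters of the metric, we prove that a solution shrinks to a round point if and only if its isoperimetric ratio $4\pi|\mathcal A|/\L^2$ exceeds $1/2$ at some time. The constant $1/2$ is optimal. Using a nonlocal extension of Gage's inequality, we show that this happens for every convex curve, so the analogue of the Gage--Hamilton theorem holds. The analogue of Grayson's theorem is false: some smooth embedded curves do not shrink to a round point. We also find the sharp bound on the extinction time, which only circles attain.
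\end{abstract}

\maketitle

\section{Introduction}

Let $\S=\R/\mathbb Z$, identify $\R^2$ with $\mathbb C$, and write $v\times w=\operatorname{Im}(\bar vw)$. The length, signed area and isoperimetric ratio of a nonconstant curve $\gamma\in W^{1,1}(\S,\R^2)$ are
\[
\L(\gamma)=\int_0^1|\gamma'|\,du,\qquad \mathcal A(\gamma)=\frac12\int_0^1\gamma\times\gamma'\,du,\qquad I(\gamma)=\frac{4\pi\mathcal A(\gamma)}{\L(\gamma)^2}\in[-1,1].
\]
The $L^2(ds)$ gradient flow of $\L$ is the curve shortening flow. Gage \cite{Gage83,Gage84} showed that it improves the isoperimetric ratio of convex curves, Gage and Hamilton \cite{GH} that it shrinks them to round points, and Grayson \cite{Grayson} that it does the same to all embedded curves.

The $L^2(ds)$ metric has vanishing geodesic distance \cite{MM}. For this reason Schrader, Wheeler and Wheeler \cite{SWW23,SWW} replaced it by metrics of $H^1$ type. In \cite{SWW} they use
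\[
\|v\|_\gamma^2=\L(\gamma)^{-a}\int\big(|v|^2+\lambda^2\L(\gamma)^2|v_s|^2\big)\,ds,\qquad \lambda>0,\ a\in\R,
\]
of which the case $a=1$ appears in work on active contours \cite{SYM}. Writing $\rho_\gamma(u)=\L(\gamma)^{-1}\int_0^u|\gamma'|$, the gradient flow of length is
\begin{equation}\label{GF}\tag{GFa}
\partial_tX(u,t)=\frac{\L(X)^{a-2}}{\lambda^2}\left(\int_0^1K\big(\rho_X(u)-\rho_X(v)\big)X(v,t)\,d\rho_X(v)-X(u,t)\right),
\end{equation}
where $K>0$ is the periodic Green's function of $1-\lambda^2\partial_x^2$.

By \cite[Theorem 1.1]{SWW}, each nonconstant $X_0\in W^{1,1}(\S,\R^2)$ generates a unique solution of positive length on a maximal interval $[0,T_a)$, and this solution converges to a point $\x_\infty$. Moreover $T_a=\infty$ for $a\ge2$, and
\begin{equation}\label{old}
T_a\le\frac{1+8\lambda^2}{4(2-a)}\L(X_0)^{2-a}\qquad\text{for }a<2.
\end{equation}
It is also shown in \cite{SWW} that convexity is preserved, and simulations there suggest a round limiting shape for every $\lambda$. We know of no earlier theorem on the limiting shape under \eqref{GF}.

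In this paper we sharpen \eqref{old} and determine when the limit is round.

\begin{definition}
A curve is an \emph{$m$-fold circle} if its constant speed parametrisation is $c_0+c_1e^{\pm2\pi imx}$ with $c_1\ne0$, and a \emph{circle} if $m=1$. It is \emph{convex} if that parametrisation traverses once the boundary of a compact convex set with nonempty interior. A solution of \eqref{GF} \emph{shrinks to a round point} if $(X(\cdot,t)-\x_\infty)/\L(X(\cdot,t))$ converges in $W^{1,1}$ to a circle as $t\uparrow T_a$.
\end{definition}

In the following statements $\lambda>0$ is arbitrary, and $X$ solves \eqref{GF} with nonconstant initial curve $X_0\in W^{1,1}(\S,\R^2)$. We set $b=4\pi^2/(1+4\pi^2\lambda^2)$.

\begin{theorem}\label{thm:time}
For $a<2$,
\[
\frac{\lambda^2}{2-a}\L(X_0)^{2-a}<T_a\le\frac{1+4\pi^2\lambda^2}{4\pi^2(2-a)}\L(X_0)^{2-a}.
\]
Both constants are optimal, and equality holds if and only if $X_0$ is a circle.
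\end{theorem}

\begin{theorem}\label{thm:round}
For $a\in\R$, $X$ shrinks to a round point if and only if $|I(X(\cdot,t))|>1/2$ for some $t$. This is the case whenever $|I(X_0)|\ge1/2$, unless $X_0$ is a $2$-fold circle. If $a=2$ and $X$ shrinks to a round point, then $e^{bt}(X(\cdot,t)-\x_\infty)$ converges exponentially fast in $W^{1,1}$ to a circle centred at the origin.
\end{theorem}

Here $X_0$ need not be immersed or embedded, and the convergence requires no reparametrisation. The next two results decide the analogues of the two classical theorems.

\begin{theorem}\label{thm:convex}
For $a\in\R$, if $X_0$ is convex then $|I(X(\cdot,t))|$ is non-decreasing and $X$ shrinks to a round point.
\end{theorem}

\begin{theorem}\label{thm:embedded}
For every $\lambda>0$ and $a\in\R$ there exist
\begin{enumerate}
\item a smooth anticlockwise embedding that shrinks to a round point whose limiting circle is clockwise, and
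\item a smooth embedding for which $|I(X(\cdot,t))|\le1/2$ for all $t$, and which therefore does not shrink to a round point.
\end{enumerate}
\end{theorem}

We do not identify the limiting shape in (2); in particular we do not exclude a multiply covered circle.

Following Gage, we use $I$ as a Lyapunov function. We study it by Hurwitz's method of Fourier series \cite{Hurwitz}, which has been applied to local and nonlocal curvature flows in \cite{NN} and in the appendix of \cite{Wheeler}, where the technique is credited to Andrews. Most of the work lies in Proposition~\ref{gage}, a frequency-truncated version of Gage's inequality.

Section~\ref{sec:form} expresses the evolution of $\L$ and $I$ in Fourier series. Theorems~\ref{thm:time}--\ref{thm:embedded} are then proved in order in Sections~\ref{sec:time}--\ref{sec:embedded}. Appendix~\ref{app} verifies some elementary inequalities needed in Section~\ref{sec:convex}.

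\section{Formulation}\label{sec:form}

We use the following facts from \cite{SWW}. For $a=2$ the right-hand side $F$ of \eqref{GF} is locally Lipschitz on the nonconstant curves in $W^{1,1}$ (Lemma 4.2), so solutions depend continuously on their initial data and are unique in both time directions. Solutions for other values of $a$ are time reparametrisations of the solution for $a=2$, and $T_a=\int_0^\infty\L^{2-a}dt$ along the latter (Proposition 5.9). \emph{We therefore take $a=2$ from now on.}

Let $\hat\gamma$ be the constant speed parametrisation of $\gamma$, so that $\gamma=\hat\gamma\circ\rho_\gamma$. Expand the unit tangent as
\[
T=\frac{\hat\gamma'}{\L(\gamma)}=\sum_{n\ne0}T_ne^{2\pi inx},\qquad\text{and set}\quad p_n=|T_n|^2,\quad P=\sum_{|n|\ge2}p_n.
\]
Parseval's identity gives
\begin{equation}\label{parseval}
\sum p_n=1,\qquad \sum\frac{p_n}n=I.
\end{equation}
The kernel $K$ is Lipschitz, with Fourier coefficients $\kappa_n=(1+4\pi^2\lambda^2n^2)^{-1}$. Note that $\lambda^2b=1-\kappa_1$, and that $m$-fold circles evolve by homothety about their centres.

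\begin{lemma}
Set $E=\sum\kappa_np_n$. Along the flow,
\begin{align}
\lambda^2\L'&=-(1-E)\L,\label{dL}\\
\lambda^2I'&=2\sum_{|n|\ge2}(\kappa_1-\kappa_n)\Big(I-\frac1n\Big)p_n.\label{dI}
\end{align}
\end{lemma}
\begin{proof}
The flow reads $\lambda^2X_t=(K*\hat X-\hat X)\circ\rho_X$, and hence
\begin{equation}\label{Xu}
\lambda^2\partial_tX_u=|X_u|\,(K*T)\circ\rho_X-X_u.
\end{equation}
For almost every $u$, therefore, $X_u(u,\cdot)$ vanishes either identically or nowhere, and
\[
\lambda^2\partial_t|X_u|=\langle(K*T)\circ\rho_X,X_u\rangle-|X_u|.
\]
Integration gives \eqref{dL}. Similarly
\[
\lambda^2\mathcal A'=\lambda^2\int_0^1X_t\times X_u\,du=\frac{\L^2}{2\pi}\sum\frac{\kappa_np_n}n-2\mathcal A,
\]
so that $\lambda^2I'=2\sum\kappa_n(1/n-I)p_n$. Since $\sum(1/n-I)p_n=0$ by \eqref{parseval}, we may replace $\kappa_n$ by $\kappa_n-\kappa_1$.
\end{proof}

\begin{lemma}\label{deficit}
Every curve satisfies $p_1p_{-1}\le P$. If $I\ge1/2$, then $P/2\le1-I\le8P$.
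\end{lemma}
\begin{proof}
As $|T|^2=1$, we have $\sum_nT_n\overline{T_{n-2}}=0$. Isolating $n=1$ and using Cauchy--Schwarz,
\[
|T_1T_{-1}|\le\sum_{n\ge2}\big(|T_n||T_{n-2}|+|T_{-n}||T_{2-n}|\big)\le\sqrt P.
\]
By \eqref{parseval}, $P/2\le1-I\le2p_{-1}+3P/2$ and $I\le p_1+P/2$. The last bound gives $Ip_{-1}\le3P/2$, so $p_{-1}\le3P$ if $I\ge1/2$.
\end{proof}

\section{The extinction time}\label{sec:time}

The sharp decay rate comes from the fact that the tangent of a closed curve has no constant mode.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Since $0<E\le\kappa_1$, \eqref{dL} gives
\[
e^{-t/\lambda^2}\L(X_0)<\L(X(\cdot,t))\le e^{-bt}\L(X_0)\qquad(t>0).
\]
The bounds follow from $T_a=\int_0^\infty\L^{2-a}dt$. Equality forces $E=\kappa_1$, that is $P=0$, at $t=0$. Then $p_1p_{-1}=0$ by Lemma~\ref{deficit}, and $X_0$ is a circle. An $m$-fold circle has $E=\kappa_m$ at all times. It attains the upper bound if $m=1$ and approaches the lower bound as $m\to\infty$.
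\end{proof}

\section{Convergence to a round point}\label{sec:round}

Once $I\ge1/2$, every term in \eqref{dI} is nonnegative. We now turn this into exponential convergence.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The condition is necessary because $I$ is continuous on $W^{1,1}$ and equals $\pm1$ on circles. For the converse, after a reflection and a time shift, let $I(X_0)>1/2$. By \eqref{dI}, $I$ is non-decreasing, and by Lemma~\ref{deficit}
\[
\lambda^2I'\ge\tfrac14(\kappa_1-\kappa_2)\big(I(X_0)-\tfrac12\big)(1-I).
\]
Thus $1-I$ and $P$ decay exponentially. From \eqref{Xu} and \eqref{dL},
\begin{gather*}
\lambda^2\|\partial_t(e^{bt}X_u)\|_{L^1}=e^{bt}\L\,\|K*T-\kappa_1T\|_{L^1}\le\L(X_0)\sqrt P,\\
\lambda^2\big(\log(e^{bt}\L)\big)'=E-\kappa_1\ge-P.
\end{gather*}
Hence $e^{bt}X_u$ converges exponentially in $L^1$ to the derivative of a closed curve $\mathcal C$ of positive length. As $I(\mathcal C)=1$, \eqref{parseval} shows that $\mathcal C$ is a circle, which we centre at the origin. The map $F$ is translation invariant, homogeneous of degree one and locally Lipschitz, so
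\[
e^{bt}X_t=F(e^{bt}X)\longrightarrow F(\mathcal C)=-b\,\mathcal C
\]
exponentially in $W^{1,1}$. Integrating $X_t$ over $[t,\infty)$ shows that $e^{bt}(X-\x_\infty)\to\mathcal C$ exponentially.

Finally, suppose that $I(X_0)=1/2$. Then $I'(0)>0$ unless $p_n=0$ for all $n\notin\{-1,1,2\}$. A trigonometric polynomial of constant modulus is a monomial, so in that case $X_0$ is a $2$-fold circle.
\end{proof}

\section{Convex curves}\label{sec:convex}

When $I<1/2$, the modes $2\le n<1/I$ contribute negatively to \eqref{dI}. We show that on convex curves the other modes outweigh them. For integers $M\ge2$, define
\[
\mathcal S_M=\sum_{n\ne0}\big(\min(n^2,M^2)-1\big)\Big(I-\frac1n\Big)p_n.
\]
By \eqref{parseval}, the value is unchanged if the $-1$ in the first factor is omitted.

\begin{proposition}\label{gage}
Every anticlockwise convex curve satisfies $\mathcal S_M\ge0$ for all $M\ge2$. If $I<1/2$, then $\mathcal S_2\ge I^2/10$.
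\end{proposition}

For a smooth convex curve $\sum np_n=1$ and $4\pi^2\sum n^2p_n=\L\int k^2ds$. Letting $M\to\infty$ thus recovers Gage's inequality $\int k^2ds\ge\pi\L/\mathcal A$ \cite{Gage83}.

The proposition is immediate for $I\ge1/2$. In constant speed parametrisation every convex curve is a $W^{1,1}$ limit of smooth convex curves of positive curvature, and $I$ and $\mathcal S_M$ are continuous under such limits. So we assume that the curve is smooth, has positive curvature and has $I<1/2$. We scale it to have length $2\pi$ and write $T=e^{i\theta(s)}$ in terms of arc length $s$. The idea is to compare the two parts of $\mathcal S_M$ with the spectrum of a square wave, which is the tangent of a doubled segment.

Let $s(\theta)$ be the inverse of $\theta(s)$. Give $(\theta,\phi)\in[0,2\pi)\times(0,\pi)$ the probability measure $\frac1{4\pi}\sin\phi\,d\phi\,d\theta$, with expectation $\E$. The points with tangent angles $\theta$, $\theta+\phi$, $\theta+\pi$, $\theta+\phi+\pi$ cut the curve into consecutive arcs of lengths $z_1,\dots,z_4$. Each has the same distribution as
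\[
z=z_1=s(\theta+\phi)-s(\theta).
\]
We abbreviate
\[
q_n=p_n-p_{-n},\quad \beta=\frac{2I}\pi,\quad \psi(z)=z\Big(1-\frac z\pi\Big),\quad \varphi(z)=z\Big(1-\frac z\pi\Big)^2,\quad h(z)=\sin z-\psi(z).
\]

\begin{lemma}\label{moments}
We have $q_n=\frac4{\pi n^2}\E\sin nz$ for $n\ge1$, and there is $\varepsilon\ge0$ such that
\[
\E\psi=\beta+\varepsilon,\qquad \E\varphi=\frac\beta2-\varepsilon,\qquad \E\Big(1-\frac z\pi\Big)^2\le\frac12-\frac\beta\pi.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $nT_n=\frac1{2\pi}\int_0^{2\pi}e^{i\theta-ins(\theta)}d\theta$, whence
\[
n^2p_n=\frac1{2\pi^2}\int_0^{2\pi}\!\!\int_0^\pi\cos(\phi-nz)\,d\phi\,d\theta.
\]
This gives the formula for $q_n$. Since $\sum_{n\ge1}n^{-3}\sin nz=\frac{\pi^2}{12}(\psi+\varphi)$ on $[0,2\pi]$, \eqref{parseval} then yields $\E(\psi+\varphi)=3\beta/2$.

Write $s'(\theta)=1+\sum_{|m|\ge2}r_me^{im\theta}$. Hurwitz's formula for the area reads $I=1-\sum|r_m|^2/(m^2-1)$. The integral $\int_0^\pi(1-\cos m\phi)\sin\phi\,d\phi$ equals $2$ for odd $m$ and $2m^2/(m^2-1)$ for even $m$. Therefore
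\[
\E z^2=\frac{\pi^2-4}2+\sum_{|m|\ge2}\frac{|r_m|^2}{m^2}\int_0^\pi(1-\cos m\phi)\sin\phi\,d\phi\le\frac{\pi^2}2-2I.
\]
As $\E z=\pi/2$, this says that $\E\psi\ge\beta$. For the last claim use $(1-z/\pi)^2=1-z/\pi-\psi/\pi$.
\end{proof}

Define $\alpha_1,\alpha_2,\alpha_3\in[-\pi/2,\pi/2]$ by
\[
2\alpha_1=z_1+z_2-\pi,\qquad 2\alpha_2=z_1+z_4-\pi,\qquad 2\alpha_3=z_1+z_3-\pi.
\]
The $z_i$ are then the numbers $\pi/2\pm\alpha_1\pm\alpha_2\pm\alpha_3$ with an even number of minus signs. We define $g$ and $\eta$ by
\[
g=\min(\cos\alpha_1,\cos\alpha_2,\cos\alpha_3,2^{-1/2}),\qquad \frac\pi4q_1=\E\sin z=\beta(1+\eta).
\]
In particular $\E h=\beta\eta-\varepsilon$.

\begin{lemma}\label{gbound}
We have $\eta\ge I/5$ and $\E g\le\beta\min(1+4\eta,2)$. For $n\ge2$, $|q_n|\le\frac4{\pi n}\E g$.
\end{lemma}
\begin{proof}
Lemma~\ref{hbounds} gives $h\ge(\psi_+)^2/\pi$, so $\beta\eta\ge\E h\ge\beta^2/\pi$ and $\eta\ge2I/\pi^2\ge I/5$. By Lemma~\ref{tuple},
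\[
\E g\le\E(\psi+4h)=\beta(1+4\eta)-3\varepsilon,\qquad \E g\le\E\big(\tfrac23\psi+\tfrac83\varphi\big)=2\beta-2\varepsilon.
\]
Finally, since $\sum z_i=2\pi$,
\begin{equation}\label{product}
\frac14\sum_{i=1}^4\sin nz_i=\sin\frac{n(z_1+z_2)}2\,\sin\frac{n(z_2+z_3)}2\,\sin\frac{n(z_1+z_3)}2.
\end{equation}
The $j$th factor has modulus at most $\min(1,n\cos\alpha_j)$, so for $n\ge2$ the product has modulus at most $ng$.
\end{proof}

The next lemma limits the energy in the low modes. Let $\sigma_N=\frac8{\pi^2}\sum_{n\le N,\ n\text{ odd}}n^{-2}$, the sum being over positive $n$.

\begin{lemma}\label{low}
We have
\[
p_1+p_{-1}\le\sigma_1+\tfrac12\beta^2(1+\eta)^2,\qquad \sum_{|n|\le N}p_n\le\sigma_N+\frac N2(\E g)^2\quad(N\ge2).
\]
\end{lemma}
\begin{proof}
For a real function $f$ on the curve let $\|f\|^2$ be the sum of the squared moduli of its Fourier coefficients of orders $1\le|n|\le N$. This induces a seminorm on the exterior square, for which $\|f\wedge\tilde f\|^2$ is the Gram determinant. If $J$ is an arc of length $z$, then
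\begin{equation}\label{arc}
\|\mathbf 1_J\|^2=\frac2{\pi^2}\sum_{n=1}^N\frac{\sin^2(nz/2)}{n^2}\le\min\Big(\frac{\sigma_N}4,\ \frac{2N}{\pi^2}\sin^2\frac z2\Big).
\end{equation}
Indeed, differentiating and using the Fej\'er--Jackson inequality \eqref{FJT} shows that the sum is largest at $z=\pi$.

For a unit vector $e$ we have $\langle T,e\rangle=\int_{-1}^1\mathbf 1_{\{\langle T,e\rangle>t\}}dt-1$, and these superlevel sets are arcs by convexity. Hence $\|\langle T,e\rangle\|^2\le\sigma_N$. So both eigenvalues $\mu_1,\mu_2$ of the Gram matrix of $\operatorname{Re}T,\operatorname{Im}T$ are at most $\sigma_N$. Expanding $(\sigma_N-\mu_1)(\sigma_N-\mu_2)\ge0$ gives
\begin{equation}\label{trace}
\sum_{|n|\le N}p_n\le\sigma_N+\sigma_N^{-1}\|\operatorname{Re}T\wedge\operatorname{Im}T\|^2.
\end{equation}
For $N=1$ the Gram determinant is $q_1^2/4$, which proves the first claim.

Let $N\ge2$ and $f_\theta(s)=\operatorname{sgn}\sin(\theta(s)-\theta)$. Then $T=\frac i4\int_0^{2\pi}f_\theta e^{i\theta}d\theta$, and consequently
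\[
\operatorname{Re}T\wedge\operatorname{Im}T=\frac1{32}\iint\sin(\theta'-\theta)\,f_\theta\wedge f_{\theta'}\,d\theta\,d\theta'=\frac\pi4\,\E\,[f_\theta\wedge f_{\theta+\phi}].
\]
Put $\nu=8N/\pi^2\ge2\sigma_N$. By \eqref{trace} and the triangle inequality, it suffices to show that
\[
G:=\|f_\theta\wedge f_{\theta+\phi}\|^2\le\nu\sigma_Ng^2.
\]
From $G\le\|f_\theta\|^2\|f_{\theta+\phi}\|^2$ and \eqref{arc} we get $G\le\nu\sigma_N\min(\cos^2\alpha_1,\cos^2\alpha_2,1/2)$.

To bring in $\alpha_3$, call the two functions $(f_\theta\pm f_{\theta+\phi})/2$ $U$ and $W$, where $U$ is supported on the pair of opposite arcs of total length $\pi-2|\alpha_3|$. By \eqref{arc} and concavity of the sine, $\|U\|^2=\nu t$ with $t\le\sin^2(\pi/4-|\alpha_3|/2)\le1/2$. The parallelogram law gives $\|W\|^2\le\sigma_N-\nu t\le\sigma_N(1-t)$. Thus
\[
G\le4\|U\|^2\|W\|^2\le4t(1-t)\nu\sigma_N\le\nu\sigma_N\cos^2\alpha_3.\qedhere
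\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gage}]
For $M\ge2$ put $m_n=\min(1,M^2/n^2)$ and
\begin{equation}\label{Hdef}
\begin{gathered}
\Sigma=\sum_{n\ge1}m_n,\qquad \delta=\sum_{n\ge1}(-1)^{n+1}m_n,\\
R(z)=\sum_{n\ge1}m_n\frac{\sin nz}n,\qquad H=(\Sigma-\delta)\varphi+\delta\psi-R.
\end{gathered}
\end{equation}
The cubic is chosen so that $H$ and $H'$ vanish at $0$ and $\pi$. Lemma~\ref{Hlemma} shows that
\begin{equation}\label{Hbound}
H\ge Ah+\varphi\min(B,Cz)\ \text{ on }[0,2\pi],\qquad \Sigma-2\delta\ge A+B,
\end{equation}
where
\begin{equation}\label{ABC}
(A,B,C)=\begin{cases}(3,\ 0,\ 1),&M=2,\\ (2.6,\ 0.9,\ 2.8),&M=3,\\ \big(M,\ \frac25(M-1),\ \frac23(M-1)^2\big),&M\ge4.\end{cases}
\end{equation}
Set
\[
I_M=\frac2{3M+1},\qquad v=\frac B{I_{M-1}},\qquad N_M=\sum_{N=1}^{M-1}N(2N+1)=\frac{M(M-1)(4M+1)}6.
\]

Suppose first that $I\le I_{M-1}$. Then $vI\le B$, so
\[
\varphi\min(B,Cz)\ge vI\varphi-\frac{v^2I^2}{4C}\Big(1-\frac z\pi\Big)^2.
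\]
Lemma~\ref{moments} and \eqref{Hbound} now give
\begin{equation}\label{areaside}
\frac{\Sigma+\delta}2\beta-\E R=\E H+(\Sigma-2\delta)\varepsilon\ge A\beta\eta+\frac{vI\beta}2-\frac{v^2I^2}{4C}\Big(\frac12-\frac\beta\pi\Big).
\end{equation}
The two parts of $\mathcal S_M$ are
\[
\sum_n\min(n^2,M^2)\frac{p_n}n=\frac4\pi\E R,\qquad
\sum_n\min(n^2,M^2)p_n=\sum_{N=0}^{M-1}(2N+1)\Big(1-\sum_{|n|\le N}p_n\Big),
\]
and $\sum_{N=0}^{M-1}(2N+1)(1-\sigma_N)=4(\Sigma+\delta)/\pi^2$. Combining \eqref{areaside} with Lemmas~\ref{gbound} and~\ref{low}, we obtain
\begin{equation}\label{SPhi}
\frac{\pi^2}{2I^2}\mathcal S_M\ge\Phi_M(I,\eta_*),\qquad \eta_*=\min(\eta,1/4)\in[I/5,1/4],
\end{equation}
where
\[
\Phi_M(I,\eta)=\frac{4A\eta}I+2v-\frac{\pi v^2}{4C}\Big(1-\frac{4I}{\pi^2}\Big)-I\big[3(1+\eta)^2+(N_M-3)(1+4\eta)^2\big].
\]
To replace $\eta$ by $\eta_*$ we used that $t\mapsto4At/I-3I(1+t)^2$ increases on $[0,\eta]$, because $I(1+\eta)=\pi^2q_1/8\le\pi^2/8$.

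Now fix $M\ge2$ with $I_M\le I\le I_{M-1}$, which is possible since $I_1=1/2$. We have $I(p_n+p_{-n})-q_n/n\ge-(1/n-I)_+|q_n|$. For every $M'>M$, Lemma~\ref{gbound} and \eqref{SPhi} therefore give
\begin{equation}\label{SPsi}
\frac{\pi^2}{2I^2}\mathcal S_{M'}\ge\Psi_M(I,\eta_*),
\end{equation}
where
\[
\Psi_M(I,\eta)=\Phi_M(I,\eta)-(1+4\eta)D_M(I),\qquad D_M(I)=4\sum_{n>M}\Big(1-\frac{M^2}{n^2}\Big)\Big(\frac1I-n\Big)_+.
\]
Inequality \eqref{SPhi} applies to all indices up to $M$, and \eqref{SPsi} to all larger ones. By Lemma~\ref{final} the right-hand sides are positive, and $\Phi_2\ge1/2$. In particular $\mathcal S_2\ge I^2/\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We may take $X_0$ anticlockwise. Since $\kappa_N-\kappa_{N+1}=4\pi^2\lambda^2(2N+1)\kappa_N\kappa_{N+1}$, summation by parts turns \eqref{dI} into
\[
I'=8\pi^2\sum_{M\ge2}\kappa_M(\kappa_{M-1}-\kappa_{M+1})\,\mathcal S_M.
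\]
If $X_0$ is smooth with positive curvature, then $X(\cdot,t)$ stays convex \cite[Proposition 6.3]{SWW}. By Proposition~\ref{gage}, $I$ is then non-decreasing, with $I'\ge c(\lambda)I^2$ while $I<1/2$, where $c(\lambda)>0$. Hence $I\ge1/2$ for $t\ge1/(c(\lambda)I(X_0))$.

By approximation and continuous dependence, monotonicity and this last conclusion hold for every convex $X_0$ of constant speed. They hold for other parametrisations by equivariance \cite[Lemma 5.6]{SWW}. By backward uniqueness $X(\cdot,t)$ is never a $2$-fold circle, so Theorem~\ref{thm:round} applies.
\end{proof}

\section{Embedded curves}\label{sec:embedded}

To prove Theorem~\ref{thm:embedded} we hide most of the length of a curve in fine corrugations, as in the Nash--Kuiper construction \cite{Nash,Kuiper}. The curve then follows a linear equation for a long time, and this equation can reverse its orientation.

Let $\tau=t/\lambda^2$, $\ell=|X_u|/\L$ and $w=X_u/\L$. By \eqref{Xu},
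\begin{equation}\label{relaxed}
\partial_\tau\ell=\langle V,w\rangle-E\ell,\qquad \partial_\tau w=\ell V-Ew,
\end{equation}
where
\[
\rho(u)=\int_0^u\ell,\qquad V(u)=\int_0^1K(\rho(u)-\rho(v))\,w(v)\,dv,\qquad E=\int_0^1\langle V,w\rangle\,du.
\]
We consider \eqref{relaxed} for all \emph{admissible} pairs, meaning bounded $(\ell,w)$ with $|w|\le\ell$, $\int\ell=1$ and $\int w=0$. The system is locally Lipschitz in $L^\infty$. It preserves admissibility, since $\int\ell V=\int w$ and $\partial_\tau(\ell^2-|w|^2)=-2E(\ell^2-|w|^2)$. As $|V|,|E|\le1$, admissible solutions are global. The isoperimetric ratio extends to admissible pairs as $I=2\pi\int_0^1(\int_0^uw)\times w\,du$.

\begin{lemma}\label{weak}
If admissible initial data converge weakly-$*$ in $L^\infty$, then so do the corresponding solutions of \eqref{relaxed} at each time, and their values of $I$ converge.
\end{lemma}
\begin{proof}
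On a bounded time interval the solutions $(\ell_j,w_j)$ and their time derivatives are uniformly bounded. Hence $V_j$ and $E_j$ are uniformly Lipschitz in $(u,\tau)$, and converge uniformly along a subsequence. Regard \eqref{relaxed}, for each $u$, as a linear system with these coefficients. Its fundamental matrices converge uniformly, so $(\ell_j,w_j)$ converges weakly-$*$ at each time to the solution $(\ell,w)$ of the limiting linear system.

The primitives of $\ell_j$ and $w_j$ then converge uniformly. It follows that $V_j$, $E_j$ and the values of $I$ tend to the quantities determined by $(\ell,w)$. Thus $(\ell,w)$ solves \eqref{relaxed}, and uniqueness gives convergence of the whole sequence.
\end{proof}

\begin{lemma}\label{seed}
There is a smooth anticlockwise embedding $\Gamma$ such that the Fourier coefficients of $\Gamma'$ of orders $1$ and $-1$ are $0$ and $1$ respectively.
\end{lemma}
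\begin{proof}
Orientation-preserving diffeomorphisms of the plane act transitively on ordered triples of distinct points. So some smooth anticlockwise embedding passes through $e^{-2\pi ij/3}$, $j=0,1,2$, in this order. Reparametrise it to be close in $L^1$ to the step function equal to $e^{-2\pi ij/3}$ on $(j/3,(j+1)/3)$. That function has zero coefficient of order $1$ and nonzero coefficient of order $-1$. We thus get an embedding $\gamma$ with coefficients $|\gamma_1|<|\gamma_{-1}|$.

Let $c=-\gamma_1/\overline{\gamma_{-1}}$. As $|c|<1$, the curve $\gamma+c\bar\gamma$ is again an anticlockwise embedding. Its coefficients of orders $1$ and $-1$ are $0$ and $(1-|c|^2)\gamma_{-1}\ne0$. A rotation and a dilation complete the construction.
\end{proof}

\begin{lemma}\label{flip}
For small $\varepsilon>0$, the solution of \eqref{relaxed} starting at $(1,\varepsilon\Gamma')$ has $I<-1/2$ at some time.
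\end{lemma}
\begin{proof}
Write $\zeta=(\ell-1,w)$, and use the $L^2$ norm on functions of mean zero. Since $K$ is Lipschitz, \eqref{relaxed} has the form $\partial_\tau\zeta=(0,K*w)+\mathcal N(\zeta)$, where on bounded sets
\[
\|\mathcal N(\zeta)-\mathcal N(\tilde\zeta)\|\le c\,(\|\zeta\|+\|\tilde\zeta\|)\,\|\zeta-\tilde\zeta\|.
\]
An explicit solution is $\zeta_*=(0,re^{-2\pi iu})$, where $r'=\kappa_1r(1-r^2)$ and $r(0)=\varepsilon$. It has $I=-r^2$ and $r\le\varepsilon e^{\kappa_1\tau}$. At the time $\tau_\varepsilon$ defined by $\varepsilon e^{\kappa_1\tau_\varepsilon}=2$ we have $r^2=4/(5-\varepsilon^2)$.

Let $\zeta$ be the solution in the statement, and $d(\tau)=\|\zeta-\zeta_*\|/(\varepsilon e^{\kappa_1\tau})$. The value $d_0=d(0)$ does not depend on $\varepsilon$, and the initial difference contains only modes $|n|\ge2$. As long as $\tau\le\tau_\varepsilon$ and $d\le d_0+1$, Duhamel's formula gives
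\[
d(\tau)\le d_0e^{-(\kappa_1-\kappa_2)\tau}+c'\varepsilon\int_0^\tau e^{\kappa_1s}d(s)\,ds,
\]
with $c'$ independent of $\varepsilon$. By Gr\"onwall's inequality the last term is $O(\varepsilon e^{\kappa_2\tau_\varepsilon})=O(\varepsilon^{1-\kappa_2/\kappa_1})$. For small $\varepsilon$ the estimate therefore holds up to $\tau_\varepsilon$, and $\|\zeta-\zeta_*\|(\tau_\varepsilon)\to0$ as $\varepsilon\to0$. Hence the value of $I$ at $\tau_\varepsilon$ tends to $-4/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
Fix $\varepsilon$ as in Lemma~\ref{flip}, with $\varepsilon|\Gamma'|<1$. Let $\nu$ be a unit normal field along $\Gamma$, and define a smooth function $\chi>0$ by
\[
\int_0^1\big(\varepsilon^2|\Gamma'(u)|^2+\chi(u)^2\cos^22\pi s\big)^{1/2}ds=1.
\]
For large integers $j$, the normal graph
\[
\gamma_j(u)=\varepsilon\Gamma(u)+\frac{\chi(u)\sin2\pi ju}{2\pi j}\,\nu(u)
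\]
is a smooth anticlockwise embedding. Moreover $(|\gamma_j'|,\gamma_j')\to(1,\varepsilon\Gamma')$ weakly-$*$, and in particular $\L(\gamma_j)\to1$. By Lemmas~\ref{weak} and~\ref{flip}, the flow of $\gamma_j$ reaches $I<-1/2$ when $j$ is large. Then $I\to-1$ by Section~\ref{sec:round}, which proves (1).

Let $\mathcal B_\pm$ be the set of initial curves whose flow has $\pm I>1/2$ at some time. These sets are open in $W^{1,1}$ by continuous dependence, and disjoint because $I\to\pm1$ on $\mathcal B_\pm$. The smooth anticlockwise embeddings form a path-connected set, for instance by the Riemann mapping theorem. This set meets $\mathcal B_+$, as it contains a circle, and it meets $\mathcal B_-$ by (1). So it contains a curve belonging to neither, which proves (2).
\end{proof}

\appendix
\section{}\label{app}

We prove the elementary inequalities used in Section~\ref{sec:convex}, keeping the notation of that section. We rely on the inequalities of Fej\'er--Jackson \cite{Jackson} and Tur\'an \cite{Turan} (see also \cite{AK}):
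\begin{equation}\label{FJT}
0\le\sum_{n=1}^N\frac{\sin nz}n\le\pi-z\qquad(N\ge1,\ 0\le z\le\pi).
\end{equation}

\begin{lemma}\label{hbounds}
On $[0,\pi]$ we have $\psi^2/\pi\le h\le0.35\psi^2$ and $h\ge\frac15\sin^2z$. On $[\pi,2\pi]$ we have $h\ge\varphi$.
\end{lemma}
\begin{proof}
Let $z\in[0,\pi]$ and $\xi=(1-2z/\pi)^2$. Then $\psi=\frac\pi4(1-\xi)$ and $\sin z=(1-\xi)\Pi(\xi)$, where $\Pi(\xi)=\prod_{k\ge1}(1-\xi/(2k+1)^2)$ is convex on $[0,1]$. We have $\Pi(0)=1$, $\Pi(1)=\pi/4$ and $\Pi'(1)=-\pi/16$. Comparing $\Pi$ with its tangent at $1$ and with its chord gives the first two bounds. The lower one implies
\[
\sin z-\tfrac15\sin^2z\ge\psi+\psi^2\big(\tfrac1\pi-\tfrac15(1+\tfrac\psi\pi)^2\big)\ge\psi.
\]
The last claim is the inequality $\sin y\le y(1-y^2/\pi^2)$ for $y=z-\pi$, which follows from the product formula for the sine.
\end{proof}

\begin{lemma}\label{tuple}
Let a bar denote the average over $z_1,\dots,z_4$. Then $g\le\bar\psi+4\bar h$ and $g\le\frac23\bar\psi+\frac83\bar\varphi$.
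\end{lemma}
\begin{proof}
Direct expansion and \eqref{product} give
\[
\bar\psi=\frac\pi4-\frac{\alpha_1^2+\alpha_2^2+\alpha_3^2}\pi,\qquad \bar\varphi=\frac{\bar\psi}2+\frac{6\alpha_1\alpha_2\alpha_3}{\pi^2},\qquad \bar h=\cos\alpha_1\cos\alpha_2\cos\alpha_3-\bar\psi.
\]
After permuting the $z_i$ we may assume that $\alpha_3\ge|\alpha_1|,|\alpha_2|$.

Put $s=\cos\alpha_3\ge g$ and $u_j=1-\cos\alpha_j\in[0,1-s]$ for $j=1,2$. The power series of $\arccos^2(1-u)$ gives $\alpha_j^2\ge2u_j+u_j^2/3$. Also $s-\bar\psi=h(\pi/2-\alpha_3)+(\alpha_1^2+\alpha_2^2)/\pi$. By Lemma~\ref{hbounds}, the inequality $s\le\bar\psi+4\bar h$ therefore follows from
\[
\frac{s^2}5+\frac{2(u_1+u_2)}\pi+\frac{2u_1u_2}{3\pi}-\frac{4s}3(u_1+u_2-u_1u_2)\ge0.
\]
This expression is affine in each $u_j$. Its values at the corners of $[0,1-s]^2$ are $s^2/5$,
\[
\tfrac{23}{15}s^2-\big(\tfrac43+\tfrac2\pi\big)s+\tfrac2\pi\qquad\text{and}\qquad \tfrac43s^3+\big(\tfrac15+\tfrac2{3\pi}\big)s^2-\big(\tfrac43+\tfrac{16}{3\pi}\big)s+\tfrac{14}{3\pi}.
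\]
The quadratic has negative discriminant. The minimum of the cubic on $s\ge0$, attained at $s=0.773\ldots$, exceeds $0.004$.

For the second bound let $\xi_j=2\alpha_j/\pi$ and $\xi=\xi_3$. Since $z_i\ge0$, we have $|\xi_1-\xi_2|\le1-\xi$. Now $\frac23\bar\psi+\frac83\bar\varphi=\frac\pi2Q$, where
\[
Q=1-\xi^2-(\tfrac12+\xi)(\xi_1-\xi_2)^2-(\tfrac12-\xi)(\xi_1+\xi_2)^2.
\]
If $\xi\ge1/2$, then $Q\ge(1-\xi)(\frac12+\frac\xi2+\xi^2)\ge1-\xi$, so $\frac\pi2Q\ge\frac\pi2-\alpha_3\ge g$. If $\xi\le1/2$, then $Q$ is concave in $(\xi_1,\xi_2)$, and it suffices to consider the vertices $(\xi,\xi)$ and $(\xi,\max(-\xi,2\xi-1))$. The values there are
\[
1-3\xi^2+4\xi^3,\qquad 1-3\xi^2-4\xi^3\ \ (\xi\le\tfrac13),\qquad \tfrac12+\tfrac12(1-2\xi)^2(4\xi-1)\ \ (\xi\ge\tfrac13).
\]
All are at least $1/2$, so $\frac\pi2Q\ge\frac\pi4>g$.
\end{proof}

\begin{lemma}\label{Hlemma}
The inequalities \eqref{Hbound} hold with the constants \eqref{ABC}.
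\end{lemma}
\begin{proof}
Write $y=\pi-z$ and $Z(y)=\delta y-R(\pi-y)$. Then $Z$ is odd, $Z'(0)=0$, and
\begin{equation}\label{Hy}
H=(\Sigma-\delta)\varphi-\frac{\delta y^2}\pi+Z(y),\qquad h=\frac{y^2}\pi-(y-\sin y),\qquad \varphi=\frac{zy^2}{\pi^2}.
\end{equation}
For $|y|<\pi$ we have $Z''(y)=\sum nm_n\sin nz$. The second differences of the sequence $(nm_n)_{n\ge0}$ have absolute sum $(3M+1)/(M+1)$. Multiplying the series by $2-2\cos z=4\cos^2(y/2)$ bounds $Z''$, and integrating twice gives
\begin{equation}\label{Zbound}
|Z(y)|\le\frac{3M+1}{M+1}\log\sec\frac y2.
\end{equation}
Also $Z(y)=o(y^2)$, so the second inequality of \eqref{Hbound} follows from the first as $y\to0$.

To prove the first, let $c_n(t)=(nt-\sin nt)/n^3$. For $t\in[0,\pi]$ these numbers lie in $[0,t^3/6]$ and decrease with $n$, and
\[
\sum_{n\ge1}c_n(t)=\frac{\pi t^2}4-\frac{t^3}{12},\qquad \sum_{n\ge1}(-1)^{n+1}c_n(t)=\frac{t^3}{12}.
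\]

\emph{The cases $M=2,3$.} For $M=2$ we have $H=3h$, since the difference is a cubic with double zeros at $0$ and $\pi$. For the same reason, when $M=3$ we have $H=3h+5k$, where
\[
k=\sin z+\tfrac18\sin2z-\tfrac34\psi-\tfrac12\varphi=\frac{y^2}{4\pi}-\Big(\frac1{12}-\frac1{2\pi^2}\Big)y^3+\omega(y).
\]
Here $\omega=c_3-c_4+c_5-\cdots$ is odd, and $0\le\omega\le c_3$ on $[0,\pi]$. We must show that $5k+0.4h\ge\varphi\min(0.9,2.8z)$.

For $z\le4/3$ we use $k\ge(0.557-0.384z)z^2$, which follows from $\sin t\ge t-t^3/6$, and $0.4h\ge0.127\psi^2$. It suffices that
\[
2.785-1.92z\ge(1-z/\pi)^2\big(\min(2.8,0.9/z)-0.127\big).
\]
This holds at $z=0$, $9/28$ and $4/3$, and the right side is convex between consecutive ones. For $4/3\le z\le\pi$, $\omega\ge0$ gives
\[
5k+0.4h\ge(1-z/\pi)^2(1.612z-1.139+0.127z^2)\ge0.9\varphi.
\]
For $z=\pi+t\ge\pi$ we have $h\ge\varphi$, so it suffices that $k\ge0.1\varphi$. This follows from $\omega(t)\le0.0477t^2+0.0225t^3$, which we now check. For $t\ge1.7$ use $\omega\le(3t+1)/27\le0.079t^2$. For $t\le1.7$ use
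\[
\omega=\frac{t^3}{12}-c_1+c_2\le\frac{t^3}{12}-\frac{t^5}{40}+\frac{t^7}{315},
\]
which gives $\omega/t^2-0.0225t\le0.0609t-0.0158t^3<0.047$.

\emph{The case $M\ge4$.} The Euler--Maclaurin formula gives $0\le\Sigma-(2M-\frac12)\le\frac1{6M}$, and
\[
\big|\delta-\tfrac12\big|=\frac{M^2}2\int_0^\infty te^{-Mt}\tanh\frac t2\,dt\le\frac1{2M}.
\]
For $M=4$ the value is $\delta=0.381\ldots$. Thus $3/8\le\delta\le0.6$ for all $M\ge4$.

First let $z\le4/M$. Since $\sum_{1\le n<M}(M^2-n^2)=N_M$,
\[
\Sigma z-R=\sum_{n\ge1}\min(n^2,M^2)c_n(z)\ge M^2\Big(\frac{\pi z^2}4-\frac{z^3}{12}\Big)-\frac{N_Mz^3}6.
\]
Inserting this and the bounds on $\Sigma$ and $\delta$ in \eqref{Hdef},
\[
\frac H{z^2}\ge\frac{\pi M^2}4-\frac{4M-1.29}\pi-\Big(\frac{M^3}9-\frac M5\Big)z.
\]
By Lemma~\ref{hbounds}, it suffices that the right side exceed $(1-z/\pi)^2(0.35M+\min(C,B/z))$. By convexity we need only check $z=0$, $B/C$ and $4/M$. There the differences are at least
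\[
0.118M^2-0.29M-0.26,\qquad 0.052M^2-0.102M-0.41,\qquad 0.178M^2-0.86M+0.94,
\]
and all three are positive for $M\ge4$.

Now let $z\ge4/M$. By \eqref{Hy}, $H-Mh-B\varphi\ge y^2\Lambda/\pi+Z$, where
\[
\Lambda=M\Theta-(0.1+\delta)\frac z\pi-\delta,\qquad \Theta=\frac{1.6z}\pi-\frac{\pi h}{y^2}=0.6-\frac{1.6y}\pi+\pi\frac{y-\sin y}{y^2}.
\]
On $[0,\pi]$ we have $t^3/6-t^5/120\le t-\sin t\le t^3/6-t^5/160$. Hence $\Theta\ge0.595$ for $y\le0$, and $\Theta\ge0.6-\pi y^3/120$ for $y\ge0$. We distinguish three ranges.

If $|y|\le\pi/2$, these bounds give $\Lambda\ge1.25$ for $M=4$ and $\Lambda\ge1.325$ for $M\ge5$; by concavity it is enough to check $y=0,\pm\pi/2$. By \eqref{Zbound}, $\pi|Z|/y^2\le\frac{3M+1}{M+1}\cdot\frac{2\log2}\pi$. This is less than $1.15$ for $M=4$, and always less than $1.324$.

If $-\pi\le y\le-\pi/2$, we use that $R$ is an average of the sums in \eqref{FJT}, so that $Z\ge-\delta|y|$. We need $\Lambda\ge\pi\delta/|y|$. The affine lower bound for $\Lambda$ satisfies this at both endpoints, and hence throughout.

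If $4/M\le z\le\pi/2$, then \eqref{FJT} gives $Z\ge-(1-\delta)y$, so we need $\Lambda\ge(1-\delta)\pi/y$. Lemma~\ref{hbounds} gives the concave bound $\Theta\ge z(1.6-0.35z)/\pi$, and again the endpoints suffice. At $z=\pi/2$ it gives $\Lambda\ge2.05-1.5\delta>2(1-\delta)$. At $z=4/M\le1$ it gives $\Lambda\ge1.55-1.32\delta>(1-\delta)\pi/(\pi-1)$.
\end{proof}

\begin{lemma}\label{final}
Let $M\ge2$, $0<I\le I_{M-1}$ and $I/5\le\eta\le1/4$. Then $\Phi_M(I,\eta)>0$, and $\Phi_2(I,\eta)\ge1/2$. If also $I\ge I_M$, then $\Psi_M(I,\eta)>0$.
\end{lemma}
\begin{proof}
Both functions are concave in $\eta$, so we may take $\eta=I/5$ or $\eta=1/4$. The functions $\Phi_M(I,I/5)$ and $I\Phi_M(I,1/4)$ are concave in $I$; for the latter note that $v^2/(\pi C)\le4N_M$. The same holds for $\Psi_M$, because $D_M(I)$ and $ID_M(I)$ are convex. As $I\to0$, both $\Phi_M(I,I/5)$ and $I\Phi_M(I,1/4)$ have limits exceeding $2$. Since $\Phi_M\ge\Psi_M$, it remains to evaluate $\Psi_M$ at four corners. Lower bounds are as follows.
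{\small
\[
\begin{array}{c|cccc|c}
(I,\eta)&M=2&M=3&M=4&M=5&M\ge6\\ \hline
(I_{M-1},I_{M-1}/5)&0.58&0.64&1.87&3.15&0.14M^2-0.08M-1.4\\
(I_{M-1},1/4)&3.65&0.17&1.93&2.65&0.163M^2-0.44M-2.74\\
(I_M,I_M/5)&0.07&0.45&0.60&1.86&0.163M^2-1.02M+0.72\\
(I_M,1/4)&6.93&4.30&7.24&10.34&0.16M^2
\end{array}
\]
}
For $M\le5$ the entries come from direct substitution, with $v=0,\,3.15,\,6,\,10.4$ and $N_M=3,\,13,\,34,\,70$.

For $M\ge6$ we have $v=(M-1)(3M-2)/5$, and so
\[
\Psi_M\ge\frac{4M\eta}I+0.775M^2-1.44M+0.6-IN_M(1+4\eta)^2-(1+4\eta)D_M(I).
\]
To bound $D_M$, use $1-M^2/(M+j)^2\le j(2M+1)/(M+1)^2$ for $j\ge1$, together with $\sum_{j\ge1}j(l-j)_+\le l^3/6$ for $2l\in\mathbb N$. This gives
\[
\begin{array}{llll}
I=I_{M-1}:& IN_M\le\frac49M^2,& \frac45I\le\frac{0.6}M\le0.1,& D_M\le\frac{(M-2)^3}{6(M+1)}\le\frac{M^2-6M+10}6,\\[6pt]
I=I_M:& IN_M\le\frac49M(M-1),& \frac45I\le\frac{0.54}M,& D_M\le\frac{(2M+1)(M+1)}{12}.
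\end{array}
\]
Substitution yields the last column of the table, whose entries are positive for $M\ge6$.
\end{proof}

\end{document}
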